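\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Enumeration of planar graphs and maps with a forbidden cycle length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract:}
For every sufficiently large $k$, we determine the asymptotic number of labelled planar graphs, and of rooted planar maps, that have no cycle of length $k$.
The estimates have the form $g\,n^{-5/2}\gamma_k^n\,n!$ and $a\,n^{-3/2}\mu_k^n$.
Thus forbidding a single cycle replaces the planar exponents $-7/2$ and $-5/2$ by those of trees.
The same holds for every set of forbidden lengths with minimum $k$, and the growth constants fall short of the unrestricted ones by an amount of order $(\log k)/k$.
The proof does not rely on an exact solution.
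It bounds the number of 2-connected members directly, by means of Tutte paths and planar separators.

\section{Introduction}

The asymptotic enumeration of planar structures goes back to Tutte~\cite{T63}, who found that the number of rooted planar maps with $n$ edges grows like $\frac{2}{\sqrt\pi}\,n^{-5/2}12^n$.
Removing the embedding took four more decades.
Building on work of Bender, Gao and Wormald~\cite{BGW02}, Gim\'enez and Noy~\cite{GN09} proved that the number of labelled planar graphs with $n$ vertices grows like $g\,n^{-7/2}\gamma^n n!$, where $\gamma\approx27.22688$.
Both exponents have since appeared in many other classes.

A natural next step is to forbid subgraphs, and the simplest subgraphs to forbid are cycles.
There are exact solutions for bipartite maps, for maps of given girth~\cite{BF12}, and for 3-connected bipartite maps~\cite{NRR22}.
In the last of these papers Noy, Requil\'e and Ru\'e record the usual expectation that $-5/2$ is the exponent of the naturally defined classes of planar maps.
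For graphs much less is known.
Drmota, Ramos and Ru\'e~\cite{DRR17} count series-parallel graphs without short cycles, and explain why their technique does not reach planar graphs.
We know of no published asymptotic formula for the planar graphs that avoid a given cycle.
In this paper we obtain one for every long cycle, and it has an unexpected exponent.

Let us fix the terminology.
Graphs are simple, labelled, and counted by vertices.
Maps are planar, rooted, and counted by edges, and they may have loops and multiple edges.
We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$.
A \emph{block} is a 2-connected graph or a single edge.
Given a set $L$ of integers, a graph or map is \emph{$L$-free} if none of its cycles, facial or not, has length in $L$.

A graph is planar and $L$-free exactly when its blocks are.
Let $B_L(x)$ and $F_L(x)$ be the exponential generating functions of $L$-free planar blocks and of vertex-rooted connected $L$-free planar graphs. Then
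\begin{equation}\label{eq:blocks}
F_L(x)=x\exp\big(B_L'(F_L(x))\big).
\end{equation}
The class is \emph{subcritical}~\cite{DFKKR11} if the equation $xB_L''(x)=1$ has a positive root strictly inside the disc of convergence of $B_L$.
Unrestricted planar graphs are not subcritical.
Indeed, let $P(x)=\sum p_nx^n/n!$ count all planar blocks and let $\rho\approx0.03819$ be its radius of convergence.
By~\cite{BGW02} and~\cite[Claim 1 and proof of Theorem 1]{GN09}, for some $p>0$,
\begin{equation}\label{eq:known}
p_n\sim p\,n^{-7/2}\rho^{-n}n!,\qquad \rho P''(\rho)<1,\qquad \gamma^{-1}=\rho\,e^{-P'(\rho)}.
\end{equation}

\paragraph{From planar to tree-like classes.}
Subcriticality is known for classes with finitely many 3-connected components~\cite{GNR13}, for chordal planar graphs and maps~\cite{CNR23}, and for some minor-closed classes that contain non-planar graphs~\cite{GW17}.
It can also be produced by giving a large weight to each block~\cite{FS24,KSW26}.
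The planar graphs without $k$-cycles are of a different kind.
They include a subdivision of every planar graph, they are counted without weights, and no formula is available for their blocks.
Our main results are the following.

\begin{theorem}\label{th:graphs}
There is an integer $k_0$ with the following property.
Let $L$ be a non-empty set of integers whose minimum $k$ is at least $k_0$.
Then the class of $L$-free planar graphs is subcritical, and the number $g_n(L)$ of its members with $n$ vertices satisfies
\[
g_n(L)\sim g_L\,n^{-5/2}\,\gamma_L^n\,n!\qquad\text{as }n\to\infty,
\]
where $g_L>0$.
The connected members satisfy the same estimate with another constant.
Moreover, $\gamma-\gamma_L=\Theta\big((\log k)/k\big)$ uniformly in $L$.
\end{theorem}

\begin{theorem}\label{th:maps}
For $L$ as in Theorem~\ref{th:graphs}, the number $a_n(L)$ of $L$-free rooted planar maps with $n$ edges satisfies
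\[
a_n(L)\sim a_L\,n^{-3/2}\,\mu_L^n\qquad\text{as }n\to\infty,
\]
where $a_L>0$ and $12-\mu_L=\Theta\big((\log k)/k\big)$ uniformly in $L$.
\end{theorem}

The main case is $L=\{k\}$.
We first discard all blocks that have a cycle of length at least $k$.
The series $S$ of the remaining blocks satisfies $\tau S''(\tau)=1$ at a point $\tau$ slightly beyond $\rho$.
The difficulty is to put back the blocks whose cycle lengths jump over $k$, and to show that they do not make the series diverge before $\tau$.
Those with many disjoint long cycles are rare even among all planar blocks.
The others have small separators and are assembled from smaller blocks.

We use the theory of Tutte paths~\cite{T56}, in the form due to Sanders~\cite{S97}.
Bounding separators by the number of disjoint cycles is an idea from bidimensionality theory~\cite{DH08}.
Arguments that build cycles out of short faces are familiar from the study of cycle spectra~\cite{M21,CL21}, and local insertions were used to rule out atypical planar graphs in~\cite{MR08}.

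The table compares the new classes with some known ones.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|cc}
Class & Exponent & Growth constant\\
\hline
Planar maps & $-5/2$ & $12$\\
Bipartite planar maps & $-5/2$ & $8$\\
Planar maps without $k$-cycles, $k\ge k_0$ & $-3/2$ & $12-\Theta((\log k)/k)$\\
Planar graphs & $-7/2$ & $\gamma$\\
Planar graphs without $k$-cycles, $k\ge k_0$ & $-5/2$ & $\gamma-\Theta((\log k)/k)$
\end{tabular}
\end{center}

\section{Counting planar blocks without $k$-cycles}\label{sec:blocks}

From now on $k$ is large.
The letters $c,C,C_1,C_2$ denote positive constants independent of $k$ and $L$, and the first two may change from line to line.
The \emph{weight at $x$} of a labelled structure with $n$ vertices is $x^n/n!$, and the weight of a family is the sum of the weights of its members.

A cycle is \emph{long} if its length is at least $k$.
Let $\nu(G)$ be the maximum number of vertex-disjoint long cycles in $G$, and put $\sigma=k^{7/4}$.
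We call $G$
\[
\text{\emph{short} if }\nu(G)=0,\qquad
\text{\emph{rich} if }\nu(G)\ge e(G)/\sigma,\qquad
\text{\emph{poor} if }1\le\nu(G)<e(G)/\sigma .
\]
Let $B(x)$ count the planar blocks without $k$-cycles, and let $S(x)$ and $R(x)$ count the short ones and the rich ones among them.
Define
\[
\tau=\sup\{x>0: xS''(x)\le1\}.
\]
Then $\tau S''(\tau)\le1$ by monotone convergence.
Every block with $k-1$ vertices is short, so~\eqref{eq:known} gives $1\ge\tau S''(\tau)\ge c\,k^{-3/2}(\tau/\rho)^{k-2}$.
Together with $\rho P''(\rho)<1$, this shows that
\begin{equation}\label{eq:tau}
\rho\le\tau\le\rho\,k^{2/k}.
\end{equation}

\subsection{Counting short blocks}

\paragraph{Pieces.}
Let $G$ be a short 2-connected planar graph.
A \emph{piece} of $G$ is a non-empty vertex set $A$ such that $G[A]$ is connected, $G-A$ is a block, and the set $N(A)$ of neighbours of $A$ in $G-A$ has at most three elements.
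Since $G$ is 2-connected, $|N(A)|\ge2$.

Let $G/A$ be the graph obtained by contracting $A$ to one vertex.
Let $G_A$ be obtained from $G[A\cup N(A)]$ by making $N(A)$ a clique.
Both graphs are 2-connected.
Both are minors of $G$, because any two or three vertices of the block $G-A$ extend to disjoint, connected, pairwise adjacent sets (a standard consequence of Menger's theorem).
Hence both are planar and short.

We need the following theorem of Sanders~\cite{S97}.
\emph{Let $K$ be a 2-connected plane graph, let $y,z$ be distinct vertices, and let $\alpha$ be an edge of the outer face.
Then there is a path $Q$ from $y$ to $z$ through $\alpha$ such that every component of $K-V(Q)$ has at most three neighbours, and at most two if it contains a vertex of the outer face.}

\begin{lemma}\label{lem:cover}
Let $G$ be a short 2-connected planar graph and let $X$ be a set of $r\ge1$ vertices.
Then there is a set $H\supseteq X$ of at most $kr$ vertices such that every component of $G-H$ is a piece.
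\end{lemma}

\begin{proof}
We build $H$ so that $G[H]$ is a block and every component $A$ of $G-H$ has at most three neighbours.
Such an $A$ is a piece.
Indeed, after the deletion of any one vertex from $G$, each remaining vertex outside $A\cup H$ still has a path to $H$, and this path reaches $H$ before it can enter $A$. So $G-A$ is a block.

Start with the two ends of an edge that meets $X$.
Suppose that some $z\in X$ lies in a component $A$ of $G-H$, and put $U=N(A)$.
Since $A$ is connected, we can draw $G_A$ with all the edges of the clique $U$ on the outer face.
Apply Sanders' theorem to $z$, a neighbour $y$ of $z$, and an edge $\alpha$ of this clique.
The resulting path and the edge $yz$ form a cycle $Z$ of $G_A$, which has fewer than $k$ vertices.
Add $V(Z)$ to $H$.

The new vertices lie on paths of $G$ that join distinct vertices of $U$, so $G[H]$ is still a block.
The new components are those of $G_A-(V(Z)\cup U)$.
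At most one vertex $u\in U$ is missed by $Z$.
The component of $G_A-V(Z)$ that contains $u$ has at most two neighbours, so after $u$ is removed each of its parts has at most three.
The other components are unchanged.
After at most $r-1$ such steps, $H$ contains $X$.
\end{proof}

\paragraph{Moments.}
The next lemma turns the bound $\tau S''(\tau)\le 1$ into a bound on all derivatives of $S$.

\begin{lemma}\label{lem:short}
There is a constant $C_1$ such that
\[
\tau S''\big(\tau(1+u)\big)\le(1-C_1ku)^{-2}\qquad\text{for }0\le u<1/(C_1k).
\]
In particular, $\tau S''(\tau)=1$.
\end{lemma}

\begin{proof}
Let $m_r$ be the weight at $\tau$ of short 2-connected planar graphs with a list of $r$ distinct marked vertices.
Thus $m_2\le\tau^2S''(\tau)\le1$, and $m_r=\tau^rS^{(r)}(\tau)$ for $r\ge3$.
We claim that
\begin{equation}\label{eq:moments}
m_{r+1}\le C_1kr\,m_r\qquad\text{for }r\ge2 .
\end{equation}

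Let $G$ have a set $X$ of $r$ marks.
Call a piece \emph{free} if it avoids $X$.
A \emph{tip} is an unmarked vertex of degree at most three that lies in no free piece with more than one vertex.
Take $H$ as in Lemma~\ref{lem:cover}.
Every vertex outside $H$ lies in a free piece, and every tip outside $H$ is by itself a component of $G-H$.
By planarity, these one-vertex components have at most $3|H|$ distinct neighbourhoods of size two and at most $2|H|$ of size three.
Therefore:
\begin{itemize}
\item[(i)] at most $kr$ vertices lie in no free piece;
\item[(ii)] the tips have at most $6kr$ distinct neighbourhoods.
\end{itemize}

Now add a further mark $z$.
By (i), the choices where $z$ lies in no free piece contribute at most $kr\,m_r$ to $m_{r+1}$.
Otherwise choose a maximal free piece $A$ containing $z$, put $U=N(A)$, and let $a$ be the contracted vertex of $G/A$.
A free piece of $G/A$ that strictly contains $\{a\}$ would lift to a free piece of $G$ larger than $A$. Hence $a$ is a tip of $G/A$.
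There are two cases.

\emph{Case 1: no other unmarked vertex of $G/A$ has neighbourhood $U$.}
We record the marked graph $G/A$ together with its unlabelled vertex $a$.
By (ii), these records have weight at most $6kr\,m_r/\tau$.

\emph{Case 2: another unmarked vertex $a'$ of $G/A$ has neighbourhood $U$.}
Then $G-A$ is 2-connected, and $a'$ is a tip of $G-A$.
To see this, suppose that a free piece $A'$ of $G-A$ strictly contains $\{a'\}$.
Then $A'$ meets $U$, and $A'\cup\{a\}$ is a free piece of $G/A$ with the same neighbours and the same complement. This is impossible because $a$ is a tip.
We record the marked graph $G-A$ together with $U$.
By (ii), these records have weight at most $6kr\,m_r$.

In both cases $(G,X,z)$ is determined by the record and by $G_A$, in which $z$ is marked and the vertices of $U$ are unlabelled and ordered.
A planar graph with $n$ vertices has at most $3n$ edges and at most $3n$ triangles, hence at most $24n$ ordered cliques of size two or three.
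So this second ingredient has weight at most $24\tau^{-3}m_2$.
Since $\tau\ge\rho$, this proves~\eqref{eq:moments}.

It follows that $m_{j+2}\le(j+1)!\,(C_1k)^j\tau^2S''(\tau)$, and Taylor's formula gives
\[
S''\big(\tau(1+u)\big)\le S''(\tau)\sum_{j\ge0}(j+1)(C_1ku)^j .
\]
This is the stated bound.
As $S''$ is now known to be continuous at $\tau$, we have $\tau S''(\tau)=1$.
\end{proof}

\subsection{Counting rich blocks}

A long cycle forces either a big face or a cycle of length just below $k$.

\begin{lemma}\label{lem:windows}
Let $\Gamma$ be a 2-connected plane multigraph, let $0<\delta\le1/3$, and let $t\le\lceil\nu(\Gamma)/2\rceil$.
Then $\Gamma$ has either $t$ faces of degree greater than $\delta k$, or $t$ cycles with lengths in $(k-\delta k,k]$ such that no edge lies on more than two of them.
\end{lemma}

\begin{proof}
Take $\nu(\Gamma)$ vertex-disjoint long cycles.
For each such cycle $Y$, let $\mathcal F_Y$ be the set of faces inside $Y$ that are incident with a vertex of $Y$.
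These sets are disjoint. Indeed, two of the cycles that enclose a common face are nested, and a face inside the inner one cannot touch the outer one.
If $t$ of the sets contain a face of degree greater than $\delta k$, we are done.

Otherwise at least $t$ of them contain no such face. Let $\mathcal F_Y$ be one of these.
Going around $Y$, we can order its faces as $f_1,f_2,\dots$ so that each face after the first shares an edge with an earlier one.
The union of the boundaries of $f_1,\dots,f_j$ is then 2-connected, so its outer face is bounded by a cycle $Z_j$.
Every edge of $Z_{j+1}$ lies on $Z_j$ or on $f_{j+1}$, hence $|Z_{j+1}|\le|Z_j|+\delta k$.
The first cycle has length at most $\delta k$, and the last one is $Y$.
So some $Z_j$ has length in $(k-\delta k,k]$.
Each edge of this cycle lies on a face of $\mathcal F_Y$, and an edge lies on only two faces.
\end{proof}

\begin{lemma}\label{lem:rich}
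We have $R''(y)\le e^{-ck}$ for $0<y\le\rho\,k^{3/k}$.
\end{lemma}

\begin{proof}
Fix $n$ and put $t=\lceil n/(2\sigma)\rceil$.
We show that the rich planar blocks with $n$ vertices and no $k$-cycle have weight at most $Ce^{-ckt}$ at $\rho$.
The lemma then follows by summation over $n$, since $kt\ge k/2+nk^{-3/4}/4$ and $(y/\rho)^n\le\exp(3n(\log k)/k)$.

Let $G$ be such a block.
An \emph{ear} is a vertex of degree two whose neighbours are adjacent, and we say that it sits on the edge joining them.
Since $G$ is 2-connected and is not a triangle, no two ears are adjacent.
Let $\Gamma$ be the \emph{reduction} of $G$, obtained by deleting all its ears. It is again a block.
Bypassing an ear shortens a cycle by exactly one.
As $G$ has no $k$-cycle, a long cycle remains long when all its ears are bypassed one after another.
Hence $\nu(\Gamma)\ge\nu(G)\ge n/\sigma$.

Fix an embedding of every possible $\Gamma$.
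We apply Lemma~\ref{lem:windows} with $\delta=\theta/6$, where $\theta=1-e^{-\rho}$, and treat its two outcomes separately.

\emph{Big faces.}
Let $h$ be the number of graphs $G$ on $\{1,\dots,n\}$ whose reduction has $t$ faces of degree greater than $\delta k$. Fix $t$ such faces for each $G$.
Put the new vertices $n+1,\dots,n+t$ in these faces, one in each, and join each new vertex to any set of at least three vertices of its face.
There are at least $t!\,2^{(\delta k-1)t}$ ways to do this, and after restoring the ears we have a planar block.
Each block arises at most $2^t$ times, because $G$ is recovered by deleting the new vertices and three vertices lie on at most two common faces.
Thus $h\,t!\,2^{(\delta k-2)t}\le p_{n+t}\le P(\rho)\,\rho^{-n-t}(n+t)!$.
Since $n\le2\sigma t$, we obtain
\[
\frac{h\rho^n}{n!}\le P(\rho)\binom{n+t}{t}\rho^{-t}\,2^{-(\delta k-2)t}
\le P(\rho)\big(C\sigma2^{-\delta k}\big)^t\le Ce^{-ckt}.
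\]

\emph{Cycles of length close to $k$.}
For each $\Gamma$ that has $t$ cycles as in Lemma~\ref{lem:windows}, fix such cycles and let $W$ be the union of their edge sets. Then $|W|\ge tk/3$.
If $\delta k$ or more edges of one of these cycles carried an ear, we could lengthen it to a $k$-cycle of $G$.
So at most $t\delta k$ edges of $W$ carry an ear.

A graph with reduction $\Gamma$ is obtained by putting some number $a_e\ge0$ of ears on each edge $e$ of $\Gamma$, which multiplies the weight by $\prod_e\rho^{a_e}/a_e!$.
Up to normalisation, the $a_e$ are independent Poisson variables of mean $\rho$.
The result has reduction $\Gamma$ exactly when every ear of $\Gamma$ is incident with an edge $e$ for which $a_e>0$.
This event $\mathcal E$ is increasing.
The event $\mathcal D$ that at most $t\delta k$ edges of $W$ have $a_e>0$ is decreasing.
Harris' inequality~\cite{H60} and Chernoff's bound give
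\[
\mathbb P(\mathcal E\cap\mathcal D)\le\mathbb P(\mathcal E)\,\mathbb P(\mathcal D)\le\mathbb P(\mathcal E)\,e^{-\theta tk/24}.
\]
Summed over $\Gamma$, the weight of the configurations in $\mathcal E$ is at most $P(\rho)$, since they are distinct planar blocks.
So this outcome contributes at most $P(\rho)e^{-\theta tk/24}$.
\end{proof}

\subsection{Counting poor blocks}\label{sec:poor}

\paragraph{Cutting a poor block into chains.}
A \emph{corner} of a plane graph is a pair of consecutive edges around a vertex.
The next lemma and the discussion that follows it also hold for multigraphs.

\begin{lemma}\label{lem:cut}
Let $G$ be a poor plane block with $m$ edges.
Its edges can be coloured red and blue so that each colour is used at least $m/3$ times and at most $w=C_2\sqrt{mk/\sigma}$ corners are bichromatic.
\end{lemma}

\begin{proof}
Put $j=2\lceil\sqrt k/2\rceil$.
The $j\times j$ grid has a Hamiltonian cycle, which is long.
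So $G$ has no square grid minor of side $j\lceil\sqrt{\nu(G)+1}\,\rceil$.
A planar graph with no $g\times g$ grid minor has branch-width at most $6g$~\cite{RST94}, so that of $G$ is at most $C\sqrt{\nu(G)k}\le C\sqrt{mk/\sigma}$.

The medial graph of $G$ has a vertex for each edge of $G$ and an edge for each corner.
By~\cite[(7.2)]{ST94}, its carving-width is twice the branch-width of $G$.
This means that the edges of $G$ are the leaves of a tree with inner degrees three, in which every tree edge defines a 2-colouring with at most $w$ bichromatic corners.
Some edge of such a tree has at least a third of the leaves on each side.
\end{proof}

Fix such a colouring, and let $G_1,G_2$ be the subgraphs formed by the red and by the blue edges.
They have at most $w$ vertices in common, which we call \emph{shared}.
The blocks of $G_1$ and $G_2$ partition the edges of $G$, and we call them \emph{parts}.
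Let $d(v)$ be the number of parts containing $v$, and call $v$ a \emph{junction} if $d(v)\ge2$.

Consider the bipartite incidence graph between parts and junctions.
Its minimum degree is at least two, because $G$ is 2-connected.
Its number of edges minus its number of nodes equals
\[
\sum_{K\text{ a part}}\big(v(K)-1\big)-v(G)\le v(G_1)+v(G_2)-2-v(G)\le w.
\]
Hence its nodes of degree at least three have total degree at most $6w$.
Call a junction \emph{special} if it is shared, or has $d(v)\ge3$, or belongs to a part with at least three junctions. Then
\begin{equation}\label{eq:special}
\sum_{v\text{ special}}d(v)\le6w+2(w+6w)=20w .
\end{equation}

Cut $G$ by replacing each special junction $v$ with $d(v)$ copies, one for each part.
Every remaining junction joins two parts of the same colour, and each of these has exactly two junctions.
The blocks of one graph cannot form a ring, so every resulting component is a \emph{chain}, that is, a path of parts glued at single vertices.
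Each chain contains a copy of a special junction, so there are at most $20w$ chains.
Finally, since $G$ is 2-connected, we have the following property.
\begin{itemize}
\item[($\ast$)] If a part belongs to a chain of at least two parts, then its two junctions are joined by a path of $G$ outside the part.
\end{itemize}

\paragraph{Reassembling the chains.}
If the two junctions of a part could be chosen freely, each link of a chain would have weight about $xS''(x)$, which exceeds $1$ for $x>\tau$.
Property ($\ast$) saves a constant, and this is enough to get past $\tau$.

\begin{proposition}\label{prop:main}
There is a constant $\varepsilon>0$ such that, for all large $k$, the point $x=\tau e^{\varepsilon/k}$ satisfies $xB''(x)\le2$.
\end{proposition}

\begin{proof}
Choose $\varepsilon<1/(5C_1)$ so that $(1-5C_1\varepsilon)^{-2}\le1+\rho^4/24$.
Put $\lambda=\varepsilon/k$, $x=\tau e^\lambda$ and $y=\tau e^{4\lambda}$, and define
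\[
\phi(m)=\lambda\min\big\{m,\ (\sigma/3)^{1/3}m^{2/3}\big\}.
\]
This function is concave and vanishes at $0$, so it is subadditive.
The \emph{modified weight} of a block $K$ is its weight at $x$ multiplied by $e^{\phi(e(K))}$.
Let $q_m$ be the modified weight of the poor planar blocks with $m$ edges and no $k$-cycle.
We prove by induction that $q_m\le m^{-4}$.
For $m\le\sigma$ we have $q_m=0$, so assume that $m>\sigma$.

Let $\Sigma$ be $x^{-1}$ times the modified weight of the planar blocks with no $k$-cycle, fewer than $m$ edges, and an ordered pair of distinct marked vertices.
We have $\phi(e(K))\le3\lambda v(K)$ for every block $K$, and $v(K)\le e(K)$ when $K$ is poor.
Lemmas~\ref{lem:short} and~\ref{lem:rich}, the bound~\eqref{eq:tau} and the induction hypothesis therefore give
\begin{equation}\label{eq:Sigma}
\Sigma\le\tau e^{7\lambda}\big(S''(y)+R''(y)\big)+x^{-1}\sum_{j>\sigma}j^{-2}\le1+\rho^4/12 .
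\end{equation}

Let $\beta$ be the portion of $\Sigma$ in which the block stays planar when the two marks are joined by an edge.
This excludes $K_5$ minus an edge, marked at its two non-adjacent vertices, which contributes at least $x^{-1}\cdot20x^5/5!=x^4/6$ to $\Sigma$. Hence
\[
\beta\le1-\rho^4/12 .
\]
Give a chain one factor $e^{\phi(e(K))}$ for each of its parts $K$.
By ($\ast$), the chains that can arise from a block counted by $q_m$ have total modified weight at most $x\Sigma+\sum_{j\ge2}x\beta^j\le C$.

Let $G$ be such a block, with vertex set $\{1,\dots,n\}$, and cut it into chains as above.
The cut creates $s\le20w$ additional vertices, which we label $n+1,\dots,n+s$.
Then $G$ is determined by a list of at most $20w$ chains on $\{1,\dots,n+s\}$ together with a map from the additional labels to $\{1,\dots,n\}$.
Since $n+s\le2m$, the weight of $G$ is at most $(2m/x)^s$ times the weight of the list.

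Let the two colours be used $m_1$ and $m_2$ times.
By subadditivity, the sum of $\phi(e(K))$ over the parts is at least $\phi(m_1)+\phi(m_2)$.
Since $m_1,m_2\ge m/3>\sigma/3$, we have
\[
\phi(m_1)+\phi(m_2)-\phi(m)\ge\Delta:=\tfrac16\,\lambda\,\sigma^{1/3}m^{2/3}.
\]
Altogether,
\begin{equation}\label{eq:qm}
q_m\le e^{-\Delta}\sum_{a,s\le20w}C^a\,(2m^2/x)^s\le m^{Cw}e^{-\Delta}.
\end{equation}
Write $m=\sigma u$ with $u>1$.
Then $\Delta=\frac{\varepsilon}{6}k^{3/4}u^{2/3}$, whereas $w\log m=C_2k^{1/2}u^{1/2}\log(\sigma u)$.
So $q_m\le m^{-4}$ for large $k$, uniformly in $u$, and the induction is complete.
Letting $m\to\infty$ in~\eqref{eq:Sigma} gives $xB''(x)\le2$.
\end{proof}

\section{Proof of Theorem~\ref{th:graphs}}\label{sec:proof1}

Let $k=\min L$.
Short blocks are $L$-free, and $L$-free blocks have no $k$-cycle. Thus $S\le B_L\le B\le P$ coefficientwise.
By~\eqref{eq:known} and Lemma~\ref{lem:short},
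\[
\rho B_L''(\rho)<1\le\tau B_L''(\tau),
\]
and by Proposition~\ref{prop:main} the series $B_L$ converges at $\tau e^{\varepsilon/k}$.
So $xB_L''(x)=1$ has a root $\tau_L\in(\rho,\tau]$ strictly inside the disc of convergence. The class is therefore subcritical.

The series $\exp(B_L'(x))=1+x+\cdots$ is aperiodic, so the smooth inverse-function theorem~\cite[Theorem VI.6]{FS09} applies to~\eqref{eq:blocks}.
It shows that $F_L$ has a unique dominant singularity, of square-root type, at
\[
\gamma_L^{-1}=\tau_L\,e^{-B_L'(\tau_L)} .
\]
The series of connected $L$-free planar graphs is $\int_0^xF_L(s)\,ds/s$, and the series of all of them is its exponential.
Both have a singularity of type $(1-\gamma_Lx)^{3/2}$, and singularity analysis gives the two estimates, as in~\cite{DFKKR11}.

It remains to locate $\gamma_L$. By~\eqref{eq:known},
\begin{equation}\label{eq:growth}
\log\frac{\gamma}{\gamma_L}=\int_\rho^{\tau_L}\big(1-xB_L''(x)\big)\frac{dx}{x}+\big(P'(\rho)-B_L'(\rho)\big).
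\end{equation}
The last term is non-negative, and it is $O(k^{-3/2})$ because $P$ and $B_L$ agree below degree $k$.
The factor $1-xB_L''(x)$ lies in $[0,1]$, so~\eqref{eq:tau} gives $\log(\gamma/\gamma_L)=O((\log k)/k)$.

For the lower bound put $\eta=1-\rho P''(\rho)>0$, and fix a constant $D\ge1$ with $2e^{-\varepsilon(D-1)}\le\eta/3$.
Let $x_1=\rho\,k^{1/(4Dk)}$, and consider the series $xB''(x)$ for $\rho\le x\le\min\{\tau,x_1\}$.
We split it according to the number $n$ of vertices.
\begin{itemize}
\item The terms with $n\le k^{0.9}$ sum to at most $(1+o(1))\rho P''(\rho)$.
\item By~\eqref{eq:known}, those with $k^{0.9}<n\le Dk$ sum to $O(k^{1/4}k^{-0.45})=o(1)$.
\item By Proposition~\ref{prop:main}, those with $n>Dk$ sum to at most $\eta/3$.
\end{itemize}
Hence $xB_L''(x)\le1-\eta/2$ throughout this range.
It follows that $\tau_L>x_1$, and that the integral in~\eqref{eq:growth} is at least $\eta(\log k)/(8Dk)$. \qed

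\section{Proof of Theorem~\ref{th:maps}}

We follow the same three steps, keeping track of the embedding.
In this section the blocks are the rooted loop, the rooted isthmus and the rooted 2-connected maps, and a map with $m$ edges has weight $u^m$ at $u$.
The letters $P,B,B_L,S,R$ denote the corresponding ordinary generating functions.
By~\cite{T63}, the series $M_L(z)$ of $L$-free maps and the coefficients of $P$ satisfy
\begin{equation}\label{eq:maps}
M_L(z)=1+B_L\big(zM_L(z)^2\big),\qquad p_m=\frac{2\,(3m-3)!}{m!\,(2m-1)!}=\Theta\big(m^{-5/2}\rho^{-m}\big),
\end{equation}
where now $\rho=4/27$. Moreover $P(\rho)=1/3$ and $P'(\rho)=3$.

The role of $xF''(x)$ is taken by $F^*(u)=2uF'(u)-F(u)$, which counts maps with a marked corner other than the root corner.
We have $P^*(\rho)=5/9<1$.
Define $\tau=\sup\{u>0:S^*(u)\le1\}$.
The blocks with $k-1$ edges are short, so~\eqref{eq:tau} holds again.

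\paragraph{Short blocks.}
Let $m_r$ be the weight at $\tau$ of short 2-connected maps with a list of $r$ distinct marked edges, the first of which is the root. Note that $m_2\le S^*(\tau)\le1$.
We prove~\eqref{eq:moments} for these numbers.

Let $X$ be the set of ends of the marked edges.
Pieces and free pieces are those of the underlying simple graph, and Lemma~\ref{lem:cover} provides a set $H$ with $|H|\le2kr$. (If there are only two vertices, $H$ consists of both.)
A \emph{tip} is now one of the following:
\begin{itemize}
\item a vertex outside $X$, of degree two or three and with distinct neighbours, that lies in no free piece with more than one vertex;
\item an unmarked edge with no end in a free piece.
\end{itemize}
Let $t_r$ be the weight of the maps counted by $m_r$ with one tip distinguished.

Add a further marked edge $z$ to such a map $G$.
Either $z$ is a tip, or an end of $z$ lies in a maximal free piece $A$.
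In the second case $A$ lies in one face of the non-separable map $G-A$, and it is attached to that face at two or three corners.
Let $G/A$ be the map in which $A$ is replaced by one vertex $a$, joined once to each of these corners. As before, $a$ is a tip.
Let $G_A$ be the map formed by the edges that meet $A$ together with a new root edge on $N(A)$, or a new root triangle on $N(A)$ that bounds the root face.
Then $(G,z)$ is determined by $(G/A,a)$, by $(G_A,z)$, and by the neighbour of $a$ that is the root vertex of $G_A$. Hence
\[
m_{r+1}\le(1+3\tau^{-6}m_2)\,t_r .
\]
It remains to show that $t_r\le Ckr\,m_r$.

A marked map has at most $3|H|$ tips of degree three.
Every other tip joins two vertices $v,v'$.
The \emph{branches} at $\{v,v'\}$ are the edges $vv'$ and the components of $G-\{v,v'\}$, taken with their edges to $v$ and $v'$.
They are cyclically ordered around $v$, the tip is one of them, and at least one of them contains a marked edge.
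Call the tip \emph{leading at $v$} if the branch that precedes it clockwise around $v$ contains a marked edge.

Leading tips are few. At most $|H|$ of them are vertices of $H$, and the others can be viewed as edges of a plane multigraph on $H$.
Order the vertices, and divide these edges into two classes according to whether they are leading at their smaller or their larger end.
Two parallel edges of the same class have a marked edge on each side.
Place a new vertex on every marked edge. Euler's formula then shows that each class has at most $3(|H|+r)$ members.

Any tip between $v$ and $v'$ is made leading at $v$ by deleting the branches between it and the previous branch that contains a marked edge.
The map stays 2-connected and short, and the tip remains a tip.
Indeed, a free piece of the smaller map that contradicts this must contain $v$ or $v'$. Adding to it the inner vertices of the deleted branches gives a free piece of $G$ with the same neighbours and the same complement.

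Let $b(u)$ count the branches that become short 2-connected maps when closed by a root edge.
Every non-empty sequence of branches closes to a different 2-connected map.
Hence $\sum_{j\ge1}b(\rho)^j\le P(\rho)/\rho=9/4$, that is, $b(\rho)\le9/13$.
Also $\tau b'(\tau)\le m_2/\tau$, so $b(\tau)\le b(\rho)+C\log(\tau/\rho)\le3/4$.
The deleted sequences therefore have weight at most $4$, and $t_r\le Ckr\,m_r$ follows.

Put $T(u)=S(u)/u$, so that $m_r=\tau^rT^{(r-1)}(\tau)$ for $r\ge2$ and $S^*=uT+2u^2T'$.
Taylor's formula, applied to $T'$ as in Lemma~\ref{lem:short}, gives
\begin{equation}\label{eq:shortmaps}
S^*\big(\tau(1+s)\big)\le(1-C_1ks)^{-2}+C/k\quad\text{for }0\le s\le\frac1{2C_1k},
\qquad\text{and}\qquad S^*(\tau)=1 .
\end{equation}

\paragraph{Rich blocks.}
Let $G$ be a rich block with $m$ edges and no $k$-cycle, and put $t=\lceil m/(2\sigma)\rceil$.
A \emph{strand} is an edge, or a path of length two whose middle vertex has degree two.
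A \emph{bundle} is a maximal sequence of strands with the same ends in which consecutive strands bound a face and at least one strand is an edge.
We ignore the one-edge bundles that lie inside a longer strand of another bundle. The remaining bundles partition the edges.

The reduction $\Gamma$ is obtained by replacing every bundle with a single edge.
It is 2-connected, it has no face of degree two, and $\nu(\Gamma)\ge\nu(G)$ for the same reason as before.
We apply Lemma~\ref{lem:windows} to $\Gamma$, with a small constant $\delta$.

Suppose first that $\Gamma$ has $t$ faces of degree greater than $\delta k$.
Insert a new vertex in each of the corresponding faces of $G$, and join it to any set of at least two vertices of that face.
Summed over the choices, this multiplies the weight at $\rho$ by at least $\big((1+\rho)^{\delta k}/2\big)^t$.
The result is a 2-connected map with at most $m+t$ vertices, of which $t$ are distinguished, and it determines $G$ and the choices.
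So these maps $G$ have weight at most $P(\rho)\binom{m+t}{t}2^t(1+\rho)^{-\delta kt}\le Ce^{-ckt}$.

In the other outcome we may assume, at the cost of a factor $2m\le4\sigma t$, that $G$ is rooted in a fixed way inside the bundle of the root edge of $\Gamma$.
Up to normalisation, the bundles that replace the edges of $\Gamma$ are independent and identically distributed, and they have finite total weight because $\rho+\rho^2<1$.
Give each bundle one of three states, in increasing order: a single edge, several edges and nothing else, or containing a strand of length two.
Let $\theta>0$ be the probability of the last state, and take $\delta=\theta/6$.

The expanded map has reduction $\Gamma$ exactly when every vertex of degree two on a triangular face of $\Gamma$ is incident with a bundle that is not a single edge.
This event is increasing.
The absence of $k$-cycles forces at most $t\delta k$ edges of $W$ to be in the last state, where $W$ is defined as in Lemma~\ref{lem:rich}. This event is decreasing.
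Harris' inequality and Chernoff's bound again give a weight at most $Ce^{-ckt}$.
Summing over $m$, we obtain
\begin{equation}\label{eq:richmaps}
R^*(y)\le e^{-ck}\qquad\text{for }0<y\le\rho\,k^{3/k}.
\end{equation}

\paragraph{Poor blocks.}
Define $\lambda$, $x$, $\phi$ and $q_m$ as in Proposition~\ref{prop:main}, and put $y=xe^\lambda$.
We prove again that $q_m\le m^{-4}$.
Let $\Sigma$ be the modified weight of the blocks with no $k$-cycle, fewer than $m$ edges, and a marked corner other than the root corner.
If $\varepsilon$ is small enough, then~\eqref{eq:shortmaps}, \eqref{eq:richmaps} and the induction hypothesis give
\[
\Sigma\le S^*(y)+R^*(y)+\sum_{j>\sigma}2j^{-3}\le1+\rho^2 .
\]

Cut a poor block $G$ into chains as in Section~\ref{sec:poor}.
Two blocks of the same plane graph do not interleave around a common vertex, so consecutive parts of a chain are glued at one corner of each.
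By ($\ast$), the two corners at which an inner part is glued lie in the same face of that part.
Let $\beta$ be the portion of $\Sigma$ in which the marked corner lies in the root face.
The digon has two corners outside its root face, so $\beta\le\Sigma-2x^2\le1-\rho^2$.
The chains therefore have total modified weight at most $\Sigma+\Sigma^2/(1-\beta)\le C$.

It remains to glue the chains together.
The cyclic order of half-edges in $G$ differs from the one in the disjoint union of the chains only at corners of special junctions where two different parts meet.
At most $w$ of these corners are bichromatic.
At a special junction $v$ at most $2d(v)$ of them are monochromatic, because parts of the same colour do not interleave.
By~\eqref{eq:special}, at most $41w$ half-edges get a new successor.
Thus a list of chains gives rise to at most $m^{Cw}$ rooted maps $G$, and $q_m\le m^{Cw}e^{-\Delta}$ as in~\eqref{eq:qm}.
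The induction closes as before, and we obtain $B^*(\tau e^{\varepsilon/k})\le2$.

\paragraph{Conclusion.}
It follows that $B_L^*(u)=1$ has a root $\tau_L\in(\rho,\tau]$ strictly inside the disc of convergence of $B_L$.
By~\eqref{eq:maps}, the series $V=zM_L^2$ satisfies $V=z\big(1+B_L(V)\big)^2$, whose characteristic equation is precisely $B_L^*(u)=1$.
The equation is aperiodic, since $B_L(u)=2u+\cdots$.
By~\cite[Theorem VI.6]{FS09}, both $V$ and $M_L=1+B_L(V)$ have a unique dominant singularity, of square-root type, at $\mu_L^{-1}=\tau_L/(1+B_L(\tau_L))^2$.
This gives the estimate for $a_n(L)$.

Finally, since $\rho/(1+P(\rho))^2=1/12$,
\[
\log\frac{12}{\mu_L}=\int_\rho^{\tau_L}\frac{1-B_L^*(u)}{1+B_L(u)}\,\frac{du}{u}+2\log\frac{1+P(\rho)}{1+B_L(\rho)} .
\]
On the range of integration we have $0\le B_L\le B_L^*\le1$, and the terms of $P^*(\rho)$ are $O(m^{-3/2})$.
The estimates that follow~\eqref{eq:growth} therefore apply with $\eta=4/9$, and show that this quantity is $\Theta((\log k)/k)$. \qed

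\section{Concluding remarks}

Theorem~\ref{th:graphs} makes the theory of subcritical classes available for planar graphs with a forbidden long cycle.
For instance, a uniform connected $L$-free planar graph with $n$ vertices has blocks of size $O(\log n)$ with high probability, and after rescaling by $\sqrt n$ it converges to a multiple of the Brownian continuum random tree~\cite{PSW16}.
This contrasts with unrestricted planar graphs, which have a block of linear size~\cite{GNR13}.
The two theorems also show that, for fixed $k\ge k_0$ and $n\to\infty$, a uniform planar graph or map of size $n$ has no $k$-cycle with probability $\exp(-\Theta(n(\log k)/k))$.

The set $L$ enters the proofs only through the inequalities $S\le B_L\le B$.
The results therefore hold for every class that is defined by its blocks, contains all planar blocks without long cycles, and contains no graph with a $k$-cycle.

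We have not computed $k_0$, and our method says nothing about short forbidden cycles.
In particular, it does not count triangle-free or bipartite planar graphs.
Some lower bound on $\min L$ is necessary in Theorem~\ref{th:maps}, as bipartite maps show.
It would be interesting to find the smallest $k$ for which the planar graphs without $k$-cycles are subcritical, and to decide whether forbidding a long subdivision of any fixed 2-connected planar graph has the same effect.

\begin{thebibliography}{99}

\bibitem{BGW02} E.~A. Bender, Z.~Gao and N.~C. Wormald. The number of labeled 2-connected planar graphs. \emph{Electron. J. Combin.} 9 (2002), R43.

\bibitem{BF12} O.~Bernardi and \'E.~Fusy. Unified bijections for maps with prescribed degrees and girth. \emph{J. Combin. Theory Ser. A} 119 (2012), 1351--1387.

\bibitem{CNR23} J.~Castellv\'i, M.~Noy and C.~Requil\'e. Enumeration of chordal planar graphs and maps. arXiv:2202.13340.

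\bibitem{CL21} Q.~Cui and O.-H.~S. Lo. Tight gaps in the cycle spectrum of 3-connected planar graphs. arXiv:2009.02503.

\bibitem{DH08} E.~D. Demaine and M.~Hajiaghayi. Linearity of grid minors in treewidth with applications through bidimensionality. \emph{Combinatorica} 28 (2008), 19--36.

\bibitem{DFKKR11} M.~Drmota, \'E.~Fusy, M.~Kang, V.~Kraus and J.~Ru\'e. Asymptotic study of subcritical graph classes. \emph{SIAM J. Discrete Math.} 25 (2011), 1615--1651.

\bibitem{DRR17} M.~Drmota, L.~Ramos and J.~Ru\'e. Subgraph statistics in subcritical graph classes. \emph{Random Structures Algorithms} 51 (2017), 631--673.

\bibitem{FS09} P.~Flajolet and R.~Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem{FS24} W.~Fleurat and Z.~Salvy. A phase transition in block-weighted random maps. arXiv:2302.01723.

\bibitem{GW17} A.~Georgakopoulos and S.~Wagner. Subcritical graph classes containing all planar graphs. arXiv:1701.00973.

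\bibitem{GN09} O.~Gim\'enez and M.~Noy. Asymptotic enumeration and limit laws of planar graphs. \emph{J. Amer. Math. Soc.} 22 (2009), 309--329.

\bibitem{GNR13} O.~Gim\'enez, M.~Noy and J.~Ru\'e. Graph classes with given 3-connected components: asymptotic enumeration and random graphs. \emph{Random Structures Algorithms} 42 (2013), 438--479.

\bibitem{H60} T.~E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.

\bibitem{KSW26} M.~Kang, Z.~Salvy and R.~Wdowinski. Block-weighted random graphs: planar and beyond. arXiv:2602.23912.

\bibitem{MR08} C.~McDiarmid and B.~Reed. On the maximum degree of a random planar graph. \emph{Combin. Probab. Comput.} 17 (2008), 591--601.

\bibitem{M21} M.~Merker. Gaps in the cycle spectrum of 3-connected cubic planar graphs. arXiv:1905.09101.

\bibitem{NRR22} M.~Noy, C.~Requil\'e and J.~Ru\'e. Enumeration of rooted 3-connected bipartite planar maps. arXiv:2202.13929.

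\bibitem{PSW16} K.~Panagiotou, B.~Stufler and K.~Weller. Scaling limits of random graphs from subcritical classes. \emph{Ann. Probab.} 44 (2016), 3291--3334.

\bibitem{RST94} N.~Robertson, P.~D. Seymour and R.~Thomas. Quickly excluding a planar graph. \emph{J. Combin. Theory Ser. B} 62 (1994), 323--348.

\bibitem{S97} D.~P. Sanders. On paths in planar graphs. \emph{J. Graph Theory} 24 (1997), 341--345.

\bibitem{ST94} P.~D. Seymour and R.~Thomas. Call routing and the ratcatcher. \emph{Combinatorica} 14 (1994), 217--241.

\bibitem{T56} W.~T. Tutte. A theorem on planar graphs. \emph{Trans. Amer. Math. Soc.} 82 (1956), 99--116.

\bibitem{T63} W.~T. Tutte. A census of planar maps. \emph{Canad. J. Math.} 15 (1963), 249--271.

\end{thebibliography}

\end{document}
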